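\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}_{\rm low}}
\newcommand{\Lq}{\mathcal{L}_{\rm quadric}}
\newcommand{\Lf}{\mathcal{L}_{\rm antiflip}}

\title{Sarkisov links from cubic threefolds centred at smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the genus $g$ and degree $d$ of the smooth curves in a smooth cubic threefold whose blow-up initiates a Sarkisov link. We do not assume that the blow-up is weak-Fano, nor that the curve lies on a particular surface. There are exactly twelve types $(g,d)$. Eight of them come from the weak-Fano classification of Blanc and Lamy. The other four are $(0,6)$, $(1,6)$, $(3,7)$ and $(5,8)$; their links begin with an antiflip and exist on a general cubic threefold.
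\end{abstract}
\maketitle

\section*{Introduction}

Every birational map from a smooth cubic threefold $Y\subset\p^4$ to a Mori fibre space is a composition of Sarkisov links. It is therefore natural to ask which smooth irreducible curves $C\subset Y$ \emph{initiate a link}, in the sense that the blow-up $X\to Y$ of $C$ is the first step of a Sarkisov link. We work over $\mathbb C$, and call the pair (genus, degree) the \emph{type} of $C$.

Blanc and Lamy \cite[Theorem A]{BL} answered the question when $X$ is weak-Fano. They found ten types for which $-K_X$ can be nef and big, and eight of these give links. However, a link may begin with antiflips. Then $-K_X$ is not nef, its cube may be negative, and it is not even clear that $C$ lies on a quadric. Here we remove the weak-Fano hypothesis. Put
\begin{align*}
\Ll&=\{(0,1),(0,2),(0,3),(1,3)\},\\
\Lq&=\{(0,4),(0,5),(1,5),(2,6)\},\\
\Lf&=\{(0,6),(1,6),(3,7),(5,8)\}.
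\end{align*}

\begin{theo}\label{main}
Let $Y\subset\p^4$ be a smooth cubic threefold and $C\subset Y$ a smooth curve of type $(g,d)$.
\begin{enumerate}
\item If $C$ initiates a link, then $C$ lies on a pencil of quadrics and
\[(g,d)\in\Ll\cup\Lq\cup\Lf.\]
The curve then spans $\p^4$ exactly when $(g,d)\notin\Ll$.
\item In the other direction:
\begin{enumerate}
\item[(i)] if $(g,d)\in\Ll$, then $C$ initiates a link;
\item[(ii)] if $(g,d)\in\Lq$ and $C$ spans $\p^4$, then $C$ initiates a link, even if it has a $3$-secant line in $Y$;
\item[(iii)] for each type in $\Lf$, a general cubic threefold contains smooth curves of this type that initiate a link. Their blow-ups are not weak-Fano.
\end{enumerate}
\end{enumerate}
\end{theo}

So the list of twelve types is optimal, and for the first eight we know exactly which curves give links. For the types in $\Lf$ a further condition on the curve is needed. For instance, a complete intersection of three quadrics has type $(5,8)$ and gives no link, whereas suitable trigonal curves do. We construct one family for each of these types, but we do not describe all the curves of these types that give links. The rational sextics are the most surprising case: $(-K_X)^3=-2$, and five lines have to be antiflipped before $-K$ becomes nef, with volume $1/6$.

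We now compare with earlier work. The classifications in \cite{JPR,CM,BL}, and in \cite{Sch} for the quadric threefold, concern smooth weak-Fano threefolds. Assertion (2)(i), and assertion (2)(ii) in the absence of a $3$-secant line, are due to \cite{BL}. Zikas \cite{Zik} classified the links from $\p^3$ centred at curves on a smooth cubic surface; the idea of producing links by antiflipping multisecant lines is taken from there. Artebani, Garbagnati and Paiva \cite{AGP} study curves on a smooth anticanonical K3 surface in a Fano threefold. For the cubic they obtain the bounds $d<12$ and $g<d^2/12+1$, and they analyse the links when the surface is general of Picard number two. In Theorem~\ref{main} no surface is given in advance. Much of the proof consists of producing anticanonical surfaces and dealing with their singularities.

Section~\ref{sec1} proves the necessary conditions. We use the test class method of \cite{CPR} on all the models of the link, together with Riemann--Roch, to show that $C$ lies on two quadrics. We then degenerate a quadric section of $Y$ to a surface containing the intersection of these quadrics, and deduce that a curve of degree at least $7$ lies on a third one. Section~\ref{sec2} constructs the new links and completes the proof.

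\section{Curves initiating a link belong to the lists}\label{sec1}

\subsection{Preliminaries}\label{prelim}

Let $H$ be the pull-back to $X$ of the hyperplane class, $E$ the exceptional divisor, and $A=-K_X=2H-E$. We use the same letters on every small modification of $X$. On $X$ we have
\[
A^2\cdot H=12-d,\qquad A^3=22-4d+2g,\qquad \chi(A)=14-2d+g.
\]
The curve $C$ initiates a link if and only if there is a sequence of antiflips
\[X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_s=X',\qquad s\ge0,\]
such that $X'$ is $\Q$-factorial and terminal, $A$ is nef and big on $X'$, and the anticanonical morphism of $X'$ contracts no divisor; see \cite[\S3]{BLZ} and \cite[\S3]{Zik}. All the $X_i$ are then terminal.

\emph{Throughout Section~\ref{sec1} we assume that $C$ initiates a link.} In particular $A$ is big on every surface of $X$, and positive on all but finitely many curves.

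There are numbers $0=t_0<t_1<\dots<t_s<t_{s+1}=\infty$ such that $H+tA$ is nef on $X_i$ for $t_i\le t\le t_{i+1}$. The $i$-th antiflip contracts the curves of $X_{i-1}$ on which $H+t_iA$ vanishes. Define
\[\varphi(t)=A^2\cdot(H+tA),\quad\text{computed on $X_i$ for } t_i\le t\le t_{i+1}.\]
This function is continuous, because $H+t_iA$ comes from the base of the $i$-th antiflip. It is convex, because $A^3$ increases under antiflips. Let $\rho$ be the number $A^2\cdot H$ computed on $X'$. Convexity gives
\begin{equation}\label{pos}
\varphi(t)>\rho>0\qquad\text{for all }t>0.
\end{equation}

Let $f\colon X_{i-1}\to Z$ be the contraction of an antiflip, and let $\varepsilon_j$ be the length of $R^1f_*\OO(jA)$ for $j\ge1$. Relative Kawamata--Viehweg vanishing on $X_i$ gives
\[\chi(X_i,jA)-\chi(X_{i-1},jA)=\varepsilon_j.\]
Hence $A^3$ increases by $\lim 6\varepsilon_j/j^3$. On $X'$ we have $\chi(jA)=h^0(jA)$. Let $q=h^0(A)$ be the dimension of the space of quadratic forms vanishing on $C$, and let $h\ge0$ be the sum of the numbers $\varepsilon_1$ over all the antiflips. Then
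\begin{equation}\label{qh}
g=2d-14+q-h,\qquad A^3=2q-2h-6\ \text{ on } X.
\end{equation}
Since $Z$ has rational singularities, a Cartier divisor that is numerically trivial over $Z$ descends to $Z$. It is therefore still Cartier on $X_i$.

Finally, let $\{(b,r)\}$ be the basket of singularities of $X_i$, with $0<b\le r/2$. Put $\sigma=\sum b$ and $\delta=\sum b(r-b)/r$. Reid's Riemann--Roch formula \cite{R87}, in the form used in \cite{CC}, reads
\begin{equation}\label{RR}
\chi(A)=\tfrac12A^3+3-\tfrac12\delta,\qquad \chi(2A)=5\chi(A)-10+\sigma.
\end{equation}

\begin{lemm}\label{basic}
Consider one of the antiflips.
\begin{enumerate}
\item If $G$ is a subscheme supported on contracted curves and $A$ is Cartier along $G$, then $-\chi(\OO_G(jA))\le\varepsilon_j$.
\item If $\varepsilon_1=0$, every contracted curve $\Gamma$ satisfies $K\cdot\Gamma\le1$. If moreover $\Gamma$ passes through a point of index $r>1$, then $K\cdot\Gamma\le1-1/r$.
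\end{enumerate}
\end{lemm}

\begin{proof}
The fibres of $f$ have dimension at most one, so $R^1f_*$ is right exact. This gives (1). In (2), let $M$ be the pull-back of $\OO(A)$ to the normalisation of $\Gamma$, modulo torsion. Right exactness gives $H^1(M)=0$, so $A\cdot\Gamma\ge\deg M\ge-1$. At a point of index $r>1$ the map $\OO(A)^{\otimes r}\to\OO(rA)$ is not surjective, and this gives $A\cdot\Gamma\ge\deg M+1/r$.
\end{proof}

\begin{lemm}\label{half}
Suppose that an antiflip has $\varepsilon_1=0$, and that all its contracted curves lie in the smooth locus and satisfy $K\cdot\Gamma=1$. Then $A^3$ increases by $\varepsilon_2/2$, and $2A$ is Cartier along the new curves.
\end{lemm}

\begin{proof}
Lemma~\ref{basic}(1), applied to reduced curves, shows that the contracted curves are smooth, rational and disjoint. Let $\Gamma$ be one of them, with ideal $I$. The same lemma, applied to double structures on $\Gamma$, shows that $I/I^2$ is $\OO(1)\oplus\OO(2)$ or $\OO\oplus\OO(3)$.

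We adapt Reid's construction of the width \cite[\S5]{R83}. Put $J_1=I$. As long as $J_k/IJ_k\simeq\OO\oplus\OO(3)$, let $J_{k+1}$ be the kernel of $J_k\to\OO_\Gamma$. By induction $J_k=(x,y^k)$ for suitable local generators $x,y$ of $I$, and for $k\ge2$ there is an exact sequence
\[0\to\OO_\Gamma\to J_k/IJ_k\to\OO_\Gamma(3)\to0.\]
The sheaf $\OO/J_k$ is filtered by $k$ copies of $\OO_\Gamma$, so $k\le\varepsilon_2$. The process therefore stops at some $k=n_\Gamma$, with $J_k/IJ_k\simeq\OO(1)\oplus\OO(2)$.

Put $n=\sum n_\Gamma$. Lemma~\ref{basic}(1) gives $\varepsilon_2\ge n$. The theorem on formal functions, applied to the powers of the ideals $J_{n_\Gamma}$, gives
\[\varepsilon_j\le n\sum_{u,v\ge0}h^1(\OO_{\p^1}(u+2v-j))=\tfrac{n}{12}j^3+O(j^2).\]
So $A^3$ increases by at most $n/2$. By \eqref{RR}, the contributions of the new singular points to the basket satisfy
\[n/2\ge\delta\ge\sigma/2=\varepsilon_2/2\ge n/2.\]
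Equality holds throughout, and $\delta=\sigma/2$ forces $r=2$ for every new element of the basket.
\end{proof}

\begin{lemm}\label{first}
Let $\Gamma\subset X$ be contracted by the first antiflip, and put $\kappa=K\cdot\Gamma$. Then $h\ge\kappa-1$. If $\Gamma$ is a line, then $h\ge2\kappa-3$.

If $\Gamma$ is a line and $h=2\kappa-3$, then $\Gamma$ is the only contracted curve, and its conormal bundle is $\OO(1)\oplus\OO(\kappa+1)$. Moreover, $A^3$ increases by at most $\kappa^3/(\kappa+1)$, all later antiflips have $\varepsilon_1=0$, and $t_2\ge2/\kappa$.
\end{lemm}

\begin{proof}
The first bound is Lemma~\ref{basic}(1). Let $\Gamma$ be a line, with conormal bundle $\OO(a)\oplus\OO(b)$, where $a\le b$ and $a+b=\kappa+2$. Every section of $jA$ vanishes along $\Gamma$ to order at least $j\kappa/b$. If $a\ge2$, this order is at least $j$. The exceptional divisor of the blow-up of $\Gamma$ then has non-positive discrepancy over $X'$, which is impossible. So $a\le1$.

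The double curve defined by the quotient $\OO(a)$ gives $h\ge\varepsilon_1\ge2\kappa-2-a\ge2\kappa-3$. Suppose that equality holds, so that $a=1$ and $\kappa\ge2$. Another contracted curve would have $K$-degree at least $2$, and adding it to the double curve would give $h>2\kappa-3$. The bound on $A^3$ follows from
\[\varepsilon_j\le\sum_{u,v\ge0}h^1\big(\OO_{\p^1}(u+(\kappa+1)v-j\kappa)\big).\]
The divisor $\kappa H+A$ is Cartier on $X_1$. So for a curve $\Gamma'$ contracted by the second antiflip, $(\kappa H+A)\cdot\Gamma'=(\kappa t_2-1)K\cdot\Gamma'$ is a positive integer. As $K\cdot\Gamma'\le1$, we get $t_2\ge2/\kappa$.
\end{proof}

\subsection{Curves in a hyperplane section}\label{hyper}

We recall two standard facts. Let $S\supset C$ be an anticanonically embedded del Pezzo surface with Du Val singularities, and let $S'$ be its minimal resolution.
\begin{itemize}
\item[(W1)] The map $S'\to S$ factors through the blow-up of $C$, whose fibres are points or lines. So in each connected union of $(-2)$-curves, $-E$ has degree $1$ on at most one curve and degree $0$ on the others.
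\item[(W2)] A class $N$ that is nef on the smooth del Pezzo surface with the same lattice becomes nef on $S'$ after reflections $N\mapsto N+(N\cdot e)e$ in $(-2)$-curves $e$ with $N\cdot e<0$. By (W1), these reflections do not increase $(kH-E)\cdot N$.
\end{itemize}

\begin{prop}\label{degenerate}
If $C$ lies in a hyperplane, then $(g,d)\in\Ll$.
\end{prop}

\begin{proof}
We must exclude $d\ge4$. The hyperplane section $S\supset C$ is a normal cubic surface. The class $2H-E$ is big on its strict transform and has degree $6-d$, so $d\in\{4,5\}$.

If $S$ is a cone over an elliptic curve, projection from the vertex shows that $(g,d)=(1,4)$. The anticanonical morphism of $X$ is then divisorial \cite[Theorem A]{BL}, so there is no link.

Otherwise $S$ has Du Val singularities. On a smooth cubic surface, a pseudo-effective integral class of degree at most $2$ is a sum of at most two lines, so it is not big. Hence some non-zero nef class $N$ satisfies $(2H-E)\cdot N\le0$. By (W2) such a class also exists on $S'$, a contradiction.
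\end{proof}

\emph{For the rest of Section~\ref{sec1} we assume that $C$ spans $\p^4$.}

\subsection{Curves that initiate a link lie on a pencil of quadrics}

\begin{lemm}\label{pencil}
If $q=1$, $d\ge7$ and $h^0(2A)\ge3$, then $\rho\ge1$.
\end{lemm}

\begin{proof}
The quadric section of $Y$ through $C$ is integral, since $\operatorname{Pic}Y=\Z H$. It is not singular along $C$, since its hyperplane sections have arithmetic genus $4$. So the unique member $T$ of $|A|$ is integral, and $|2A|$ cuts at least a pencil on $T$. Let $\gamma$ be a general member of the moving part of such a pencil, cut by $G\in|2A|$.

On a common resolution of $X$ and $X'$, pull back $H$ from $X$, and let $P$ be the pull-back of $A$ from $X'$. Both are nef. For the strict transforms, $P-T$ and $2P-G$ are equivalent to effective exceptional divisors. Hence
\[H\cdot\gamma\le H\cdot T\cdot G\le 2H\cdot T\cdot P\le 2H\cdot P^2=2\rho.\]
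If $\rho<1$, the curves $\gamma$ form a family of lines of $Y$ parametrised by $\p^1$. This is impossible, because the Fano surface of $Y$ embeds in an abelian variety \cite{CG}.
\end{proof}

\begin{prop}\label{two}
We have $q\ge2$.
\end{prop}

\begin{proof}
Suppose that $q\le1$. By \eqref{qh} we have $d\ge7$ and $h\le2d-14+q$, and $A$ is not nef on $X$. Take $\Gamma$ and $\kappa$ as in Lemma~\ref{first}. Then $t_1=(H\cdot\Gamma)/\kappa$, and $\varphi(t_1)>0$ reads
\[(12-d)\kappa>(H\cdot\Gamma)(6-2q+2h).\]
If $H\cdot\Gamma\ge2$, the bound $h\ge\kappa-1$ forces $d=7$ and $\kappa\ge5$, whereas $h\le1$ when $d=7$. So $\Gamma$ is a line, and $h\ge2\kappa-3$. For $\kappa=1$ the inequality gives $d=7$. For $\kappa\ge2$ it gives $d\le8$, hence $h\le3$ and $\kappa\le3$. The solutions all have $q=1$, and are
\[(g,d;\kappa,h)=(1,7;1,0),\quad(0,7;2,1),\quad(2,8;2,1),\quad(0,8;3,3).\]

\emph{Types $(2,8)$ and $(0,8)$.} By Lemma~\ref{first} we have respectively
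\[\varphi(1)\le1+\tfrac12\left(-6+\tfrac83\right)<0,\qquad
\varphi(\tfrac23)\le\tfrac23+\tfrac13\left(-10+\tfrac{27}4\right)<0,\]
contradicting \eqref{pos}.

\emph{Type $(1,7)$.} Here $t_1=1$ and $\varphi(1)=1$, so $\rho<1$. Lemma~\ref{half} applies to the first antiflip; put $n=\varepsilon_2$. On $X_1$ the divisors $H+A$ and $2A$ are Cartier, and
\[A^3=n/2-4,\qquad \chi(2A)=n-5.\]
A curve $\Gamma'$ contracted by the second antiflip has $K\cdot\Gamma'\in\{\frac12,1\}$. So $t_2-1=(H+A)\cdot\Gamma'/(K\cdot\Gamma')$ is a positive integer, if $t_2$ is finite. Thus $\varphi(2)=n/2-3$, and $n\ge7$.

If $n\ge8$, then $h^0(2A)\ge3$. If $n=7$, then $\varphi(t)=(3-t)/2$ on $[1,t_2]$, so $t_2=2$ and $K\cdot\Gamma'=1$. By Lemma~\ref{basic}, $A$ is Cartier along $\Gamma'$ and the second antiflip has $\varepsilon_2\ge1$. Again $h^0(2A)\ge3$. This contradicts Lemma~\ref{pencil}.

\emph{Type $(0,7)$.} The normal bundle $N=\OO(-1)\oplus\OO(-3)$ of $\Gamma$ satisfies $H^1(T_\Gamma\otimes S^iN^\vee)=0$ for $i\ge1$ and $H^1(N\otimes S^iN^\vee)=0$ for $i\ge2$. By Grauert's theorem \cite{Gra}, a neighbourhood of $\Gamma$ is isomorphic to a neighbourhood of the zero section of $N$. So the first antiflip is the toric one with weights $(3,1,-1,-1)$, and $X_1$ has a single singular point, of type $\frac13(1,1,2)$. By \eqref{RR}, $A^3=-10/3$ and $\chi(2A)=-4$ on $X_1$. Since $t_2\ge1$, we get $\rho<\varphi(1)=1/3$.

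If $t_2=1$, the curves contracted by the second antiflip have $K$-degree $1$, because $2H+A$ is Cartier. They avoid the singular point, so Lemma~\ref{half} applies; put $n=\varepsilon_2$. If $t_2>1$, put $n=0$. Consider the model on which $H+tA$ is nef for $t$ slightly larger than $1$. There
\[A^3=n/2-10/3,\qquad\chi(2A)=n-4.\]
Moreover $3(H+A)$ and $2(H+2A)$ are Cartier, and $H+A$ is Cartier outside the point of index $3$.

Lemma~\ref{pencil} gives $n\le6$. Since $\varphi(2)>0$, the next antiflip must then occur for some $t\in(1,2)$. A curve $\Gamma'$ contracted by it satisfies $0<(H+A)\cdot\Gamma'<K\cdot\Gamma'\le1$. The Cartier conditions force $(H+A)\cdot\Gamma'=1/3$ and $K\cdot\Gamma'=5/6$. So $\Gamma'$ passes through the point of index $3$, contradicting Lemma~\ref{basic}(2).
\end{proof}

\subsection{Curves on exactly one pencil of quadrics}

The purpose of this subsection is to prove the following.

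\begin{prop}\label{exactly}
If $q=2$, then $d\le6$.
\end{prop}

Suppose that $q=2$ and $d\ge7$. Let $F$ be the equation of $Y$, let $Q$ be a general quadric through $C$, and let $Q'$ be another one; we use the same letters for their equations. Put $\Sigma=Q\cap Q'$ and $T=Q\cap Y$. The surface $\Sigma$ is an integral quartic, since otherwise $C$ would lie on a cubic scroll, and so on three quadrics. We write $Y\cap\Sigma=C+B$, where $\deg B=12-d\le5$.

The surface $T$ is normal. Indeed, along a singular curve $\Gamma$ of $T$, the gradient of $Q$ is the gradient of $F$ times a section of $\OO_\Gamma(-1)$, so it vanishes. By Bertini's theorem all the quadrics of the pencil would be singular along $\Gamma$, and $\Sigma$ would be a union of planes. The strict transform $\tilde T\subset X$ is also normal. If it were singular along a fibre of $E$, then $T$ would have a point of multiplicity at least $3$, and $C+B$ would have multiplicity at least $9$ there.

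The base curve $\tilde B$ of $|A|$ represents $A|_{\tilde T}$, so it is big on $\tilde T$. Using Mumford's intersection numbers on normal surfaces, we obtain:
\begin{equation}\label{big}
\text{both $\tilde B\subset\tilde T$ and $B\subset T$ support an effective $\Q$-divisor $G$ with $G^2>0$.}
\end{equation}

The next lemma has two versions. In the first, we work in $\p^4$ and $D=C+B$. In the second, $\Sigma$ is not a cone, we replace all varieties by their strict transforms in the blow-up of $\p^4$ along $C$, and $D=\tilde B$. In both versions $\Sigma=Q\cap Q'$ and $D=Y\cap\Sigma$.

Write $D=\sum D_i$, where $D_i=n_i\Gamma_i$ and the $\Gamma_i$ are the distinct components. Let $G=\sum y_iD_i$ with $y_i\in\Q_{\ge0}$. We also view $G$ on the normalisation $\Sigma^\nu$, where $D_i$ means the part of the pull-back of $D$ that lies over $\Gamma_i$.

\begin{lemm}\label{compare}
Let $\lambda$ be a general linear form and $\tau\in\mathbb C$ a general number.
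\begin{enumerate}
\item The curves $\Gamma_i$ have the same intersection matrix on $T$ and on the surface $T_\tau=Q\cap\{F+\tau\lambda Q'=0\}$.
\item We have $(G^2)_T\le(G^2)_{\Sigma^\nu}-\sum_i(H\cdot D_i)\,y_i^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) On both surfaces $D$ is cut by $Q'$, so the numbers $D\cdot\Gamma_i$ agree. It is then enough to compare the local numbers $(\Gamma_i\cdot\Gamma_j)_x$ for $i\ne j$. The threefolds $F=0$ and $F+\tau\lambda Q'=0$ are smooth at $x$. A general projection identifies their germs by an isomorphism that is the identity on $D$. So $T$ and $T_\tau$ become general members of two pencils that generate the same ideal $I_D$ in $(\mathbb C^3,0)$.

Take a log resolution of $I_D\cdot\mathfrak m_x$. The two pencils become morphisms to $\p^1$, which agree on the fibre over $x$ up to an automorphism of $\p^1$. Their general fibres resolve the two surfaces. They contain the same curves over $x$, with the same intersections with all the exceptional divisors. These data determine the local numbers.

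(2) Consider the family $\mathcal T=\{uF+\lambda Q'=0\}\subset Q\times\mathbb A^1$ near $u=0$. Its general fibre is $T_{1/u}$, its special fibre is the reduced surface $\Sigma\cup H_0$, where $H_0=Q\cap\{\lambda=0\}$, and $\mathcal T$ is normal. For $m$ sufficiently divisible, let $\mathcal I_m$ be the ideal of the Weil divisor $mG\times\mathbb A^1$. It is reflexive, so it is flat over $\mathbb A^1$ and restricts to an ideal sheaf on the special fibre.

At the generic point of $\Gamma_i\times0$ we have $\mathcal I_m=(F^{my_i})$. At a point of $(\Gamma_i\cap H_0)\times0$, the map $(u,F,\lambda,Q')\colon Q\times\mathbb A^1\to\mathbb A^4$ is flat. The powers of the ideal of a plane in a nodal quadric threefold are divisorial, so $\mathcal I_m=(F,Q')^{my_i}$ at such a point. On $H_0$ this ideal has multiplicity $n_i(my_i)^2$.

Let $M$ be a sufficiently ample divisor on $Q$. We apply semicontinuity to $h^0(\mathcal I_m(mM))$, restrict the sections of the special fibre to $\Sigma^\nu$ and $H_0$, and let $m\to\infty$. This gives
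\[(M-G)^2_{T_\tau}\le(M-G)^2_{\Sigma^\nu}+(M^2)_{H_0}-\sum(H\cdot D_i)\,y_i^2.\]
The terms involving $M$ cancel, and we conclude by (1).
\end{proof}

For $G$ as in \eqref{big}, list the numbers $y_i$, repeating each one $H\cdot D_i$ times and omitting $C$. We get $12-d$ numbers $\eta_k$ whose sum is $H\cdot G$. By the lemma,
\begin{equation}\label{key}
(G^2)_{\Sigma^\nu}>\sum\eta_k^2.
\end{equation}
The Hodge index theorem gives $(G^2)_{\Sigma^\nu}\le\frac14(\sum\eta_k)^2$. This contradicts \eqref{key} if $d\ge8$. So $d=7$.

It follows that $\Sigma$ is not a cone, since projection from a vertex would give $d\equiv0$ or $1\pmod 4$. If $\Sigma$ is normal, it therefore has Du Val singularities \cite{HW}.

\begin{lemm}\label{normal}
The surface $\Sigma$ is not normal.
\end{lemm}

\begin{proof}
Suppose that it is, and let $\Sigma'$ be its minimal resolution. We use the second version of Lemma~\ref{compare}. Pull back $\tilde B$ and $G$ to $\Sigma'$, and write them as $B'=\sum n_\Gamma\Gamma\sim3H-E$ and $G=\sum x_\Gamma\Gamma$. Then \eqref{key} says that
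\[\Psi:=G^2-\sum_{\Gamma\subset B'}(H\cdot\Gamma)\,x_\Gamma^2/n_\Gamma>0.\]

We have $H\cdot B'=5$ and $B'^2=A^2\cdot(H+A)=3-2h\le3$. The conic classes of a quartic del Pezzo surface are $\frac12H\pm v_i$, where $v_1,\dots,v_5$ is an orthogonal basis of $H^\perp\otimes\Q$ with $v_i^2=-1$. The numbers $B'\cdot v_i$ lie in $\frac12+\Z$, and the sum of their squares is $\frac{25}4-B'^2>\frac54$. So some conic class $c$ satisfies $B'\cdot c\le1$. By (W2) we may assume that $c$ is nef, so that it defines a conic bundle.

Since $G^2>0$, we have $B'\cdot c=1$. So $B'$ has a unique horizontal component $s$, which is a section and has multiplicity one. Put $y=x_s=G\cdot c$.

Suppose first that $H\cdot s>0$, so that we may take $\eta_1=y$. The Hodge index theorem, applied to the plane spanned by $c$ and $H-c$, gives
\[G^2\le y(\eta_2+\dots+\eta_5)\le y^2+\eta_2^2+\dots+\eta_5^2,\]
a contradiction.

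So $s$ is a $(-2)$-curve. For a fibre $\Phi$, let $w+1$ be its number of components, let $\beta$ be the degree of the part of $B'$ in $\Phi$, and put $z=w+\beta$. Let $m$ and $x$ be the coefficients in $B'$ and $G$ of the component that meets $s$. Summing over the fibres,
\[\sum w=4,\qquad\sum z=9,\qquad\sum m=B'\cdot s+2\le3.\]
Let $G_\Phi$ be the part of $G$ in $\Phi$. Then $\Psi=-2y^2+\sum(2xy-N_\Phi)$, where
\[N_\Phi=-G_\Phi^2+\sum_{\Gamma\subset\Phi\cap B'}(H\cdot\Gamma)\,x_\Gamma^2/n_\Gamma\ge0.\]
For each fibre with $m\ge1$ we find $R>0$ with $N_\Phi\ge x^2/R$. Then $\Psi\le(\sum R-2)y^2$, so it suffices to prove $\sum R\le2$. Call a fibre \emph{special} if it contains a $(-2)$-curve of $B'$-degree $1$ that is joined to $s$ by $(-2)$-curves. There are two kinds of fibres.

(a) \emph{A reduced chain $\Gamma_0,\dots,\Gamma_w$, with $s$ meeting $\Gamma_k$} (we allow $w=0$). Here
\[N_\Phi=x_0^2/n_0+\sum(x_i-x_{i+1})^2+x_w^2/n_w,\]
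where a term with $n_i=0$ is omitted and has $x_i=0$. By Cauchy--Schwarz we can take $R=z'z''/z$, where $z'=n_0+k$ and $z''=n_w+w-k=z-z'$. By (W1), the sequence $n_i$ is convex on each side of $k$. So $z'\le m$ if $k=0$ or $B'\cdot\Gamma_0\ge1$, and similarly for $z''$. In the remaining case, $B'\cdot c=1$ and (W1) show that the fibre is special and that $B'\cdot\Gamma_0=B'\cdot\Gamma_w=0$. Then $\beta=n_0+n_w\le2m$.

(b) \emph{A fibre $e'+e''+2(\Gamma_1+\dots+\Gamma_{w-1})$, with $s$ meeting $e'$.} Here the $\Gamma_i$ form a chain, $\Gamma_{w-1}$ is the only $(-1)$-curve, and $e',e''$ meet $\Gamma_1$. We have
\[N_\Phi=\tfrac12(2x-x_1)^2+\tfrac12(2x_{e''}-x_1)^2+\sum(x_i-x_{i+1})^2+x_{w-1}^2/\beta,\]
so we can take $R=z/4$. By parity, exactly one of $e',e''$ has $B'$-degree $1$, and then the $\Gamma_i$ have $B'$-degree $0$. It follows that $B'\cdot e'=1+\beta-2m$, so $\beta\le2m$. The fibre is special unless $w=2$ and $B'\cdot e''=1$. In that case $z=2m+1$; if also $m=1$, then $e''\not\subset B'$ and we can take $R=2/3$.

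For a non-special fibre we have thus obtained the following. If $m=1$, then $R\le1-1/z$. If $m=2$, then $R\le1$, or $R=2-4/z$, or $(R,z)=(5/4,5)$. If $m=3$, then $R\le2$. Since $\sum m\le3$ and $\sum z\le9$, Cauchy--Schwarz gives $\sum R\le2$ when no fibre is special.

Suppose that some fibre is special. By (W1) it is the only one, and $\sum m=2$. It satisfies $R\le z/4$ and $z\le2m+4$, which settles the case $m=2$. If $m=1$, then $z\ne6$: otherwise all the other fibres are smooth and $\sum\beta=4$. So either $R\le1$, or $z=5$ and the other fibre with $m=1$ has $R\le3/4$. In both cases $\sum R\le2$.
\end{proof}

So $\Sigma$ is not normal. It is then the projection of a quartic surface $\Sigma^\nu\subset\p^5$ from a point, it is singular along a line $\ell$, and the ideal of $\ell$ is the conductor $\OO_{\Sigma^\nu}(-\Theta)$, where $\Theta$ is a conic \cite{R94}. Since $d=7$, the surface $\Sigma^\nu$ is neither a cone nor the Veronese surface. It is therefore a smooth scroll. If $r$ denotes a ruling, then
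\[H\equiv\Theta+2r,\qquad\Theta^2=r^2=0,\qquad\Theta\cdot r=1.\]
Let $C+B^\nu$ be the divisor of $F$ on $\Sigma^\nu$.

\begin{lemm}
We have $C\cdot r=2$ and $\ell\subset Y$.
\end{lemm}

\begin{proof}
We have $1\le C\cdot r\le3$, and $C\cap\ell$ has length $C\cdot\Theta=7-2\,C\cdot r$. If $C\cdot r=3$, then $B^\nu$ consists of rulings, which contradicts \eqref{key}. If $C\cdot r=1$, then $g=0$, so $h=2$, and $\ell\subset Y$ is a $5$-secant line. Then $t_1\le1/3$, which contradicts Lemma~\ref{first}. So $C\cdot r=2$ and $B^\nu\equiv\Theta+3r$.

Suppose that $\ell\not\subset Y$. Then $Y\cap\ell=C\cap\ell$ as schemes. Near $\ell$, the ideal of $C$ in $\Sigma$ is thus $(F)+\OO_{\Sigma^\nu}(-C-\Theta)$. So blowing up $C$ blows up the scheme $B^\nu\cap\Theta$, of length $3$, in $\Sigma^\nu$. The exceptional divisor $e$ has $e^2=-3$, and the pull-back $B^\nu-e$ of $\tilde B$ is disjoint from $\Theta-e$.

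Take $G$ supported on $\tilde B$, and put $y=G\cdot r$ and $b=G\cdot\Theta=G\cdot e$. The horizontal component of $B^\nu$ has degree at least $2$. So two of the $\eta_k$ equal $y$, and the other three have sum $b$. The Hodge index theorem gives
\[G^2\le2yb-b^2/3\le2y^2+b^2/3\le\sum\eta_k^2,\]
contradicting \eqref{key}.
\end{proof}

In the remaining case the inequality \eqref{key} is too weak, and we compute directly on $T_\tau$.

\begin{proof}[End of the proof of Proposition~\ref{exactly}]
Now $B^\nu$ is the sum of $\Theta$ and three rulings. Projection from $\ell$ maps $\Sigma$ to a smooth conic, and we take for $Q'$ the cone over this conic with vertex $\ell$. In suitable coordinates with $\ell=\{x_2=x_3=x_4=0\}$, there are two cases.
\begin{itemize}
\item[(I)] $Q'=x_4^2-x_2x_3$ and $Q=x_0x_2+x_1x_3+Q'$. Then $\Theta$ is smooth and $\Sigma$ has two pinch points.
\item[(II)] $Q'=x_3^2-x_2x_4$ and $Q=x_0x_2+x_1x_3+x_4^2$. Then $\Theta=s_0+r_0$, where $s_0$ is the directrix and $r_0$ is a ruling. Let $p_0\in\ell$ be the image of $s_0\cap r_0$.
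\end{itemize}
At the other points of $\ell$, the surface $\Sigma$ has normal crossings. Let $m_0$ be the multiplicity of $r_0$ among the three rulings, with $m_0=0$ in case (I). For $p\in\ell$, let $m_p$ count the remaining ones that pass through $p$, with multiplicity. So $m_0+\sum m_p=3$.

By Lemma~\ref{compare}(1) we may replace $T$ by $T_\tau\subset\p^4$. Let $r\ne r_0$ be a ruling of multiplicity $m$ in $B$. Away from $\ell$, the singular points of $T_\tau$ on $r$ are of type $A_{m-1}$, with $r$ meeting an end of the chain. If $m\ge2$, the equation of $T_\tau$ gives a section of the conormal line bundle of $\Sigma$ in $Q$ along $r$, twisted by $\OO(3)$. This section vanishes at the singular points. It has three zeros if $r$ passes through a pinch point, and two otherwise.

On the minimal resolution of $T_\tau$, consider the curves over $p$, the rulings $r\neq r_0$ of $B$ through $p$, and the curves over their other singular points. With one exception, treated at the end, we shall see that they form a Dynkin diagram, which the $(-2)$-curve $\ell$ meets at one vertex. Let $\gamma_p$ be the corresponding diagonal entry of the inverse Cartan matrix, with $\gamma_p=0$ if the diagram is empty. The diagrams are disjoint. So if $\sum\gamma_p\le2$, the intersection form on $B$ is negative semi-definite, which contradicts \eqref{big}. Recall that $\gamma=ab/(a+b)$ for the $a$-th vertex of $A_{a+b-1}$, and that passing to a subdiagram can only decrease $\gamma$.

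In the local equations below we omit units, and $c$ is a local equation of $C$ on $\Sigma^\nu$, which may be a unit.

\emph{The case $m_0=0$.} We show that $\gamma_p\le2m_p/3$ for every $p$. At a normal crossing point we have $\Sigma=\{uv=0\}$ in local coordinates $(u,v,z)$ on $Q$. The smooth curve $C$ lies on at most one sheet, so $T_\tau$ is given by
\[uz^mc+v(z^{m'}+\tau u)=0,\qquad m+m'=m_p.\]
If this point is smooth, the diagram is contained in $A_{2m_p-1}$, with $\ell$ meeting the middle vertex, and $\gamma_p\le m_p/2$. Otherwise put $U=z^{m'}+\tau u$. The equation takes the form $UV=z^j$, where $j=m_p+\min(m',\operatorname{ord}c|_\Theta)\le2m_p$. The line $\ell$ meets the $m'$-th exceptional curve. The two rulings extend the chain at its first and last ends by at most $m$ and $m'$ vertices respectively. Hence $\gamma_p\le m_pj/(m_p+j)\le2m_p/3$.

At a pinch point $\Sigma$ is $v^2=zu^2$, with normalisation $z=t^2$, $v=tu$, and $F=ut^{m_p}c$. Since $C$ is smooth in $\Sigma$, either $c=1$ or $c=t+O(u)$. If $m_p=0$, or if $m_p=1$ and $c=1$, the point is smooth and $\gamma_p=m_p/2$. The other cases are listed below, with the coefficients of the leading part omitted.
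\begin{center}
\begin{tabular}{cclccc}
\toprule
$m_p$&$p\in C$&leading part of $T_\tau$&singularity&diagram within&$\gamma_p\le$\\
\midrule
1&yes&$uz+v^2$&$A_1$&$A_2$&$2/3$\\
2&no&$uz+v^2$&$A_1$&$D_4$&$1$\\
2&yes&$vz+v^2+zu^2$&$A_3$&$D_5$&$5/4$\\
3&no&$vz+v^2+zu^2$&$A_3$&$D_6$&$3/2$\\
3&yes&$uz^2+v^2+zu^2$&$D_4$&$D_7$&$7/4$\\
\bottomrule
\end{tabular}
\end{center}
For $A_3$, the line $\ell$ meets an end and the ruling $z=v=0$ meets the middle curve. For $D_4$, they meet two different ends. In the last three rows, $p$ accounts for two of the three zeros on the ruling. So in each diagram $D_n$ the line $\ell$ meets the end of a short branch, where $\gamma=n/4$.

At $p_0$, put $(x,y,z)=(x_3,x_4,x_1)$ and $x_0=1$. Then $\Sigma$ is $x^2+xyz+y^3=0$, with normalisation $y=-t(t+z)$, $x=yt$. Here $r_0=\{t=0\}$, $s_0=\{t+z=0\}$ and $F=yt^{m_0}c$. Since $C$ is smooth in $\Sigma$ and $C\cdot s_0=1$, either $c=1$ or $c=t-\alpha z+\cdots$ with $\alpha\ne-1$. For $m_0=0$ the surface $T_\tau$ is smooth at $p_0$, and $\gamma_{p_0}=0$. This settles the case $m_0=0$.

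\emph{The case $m_0\ge1$.} Let $p_1\in\ell$ be the image of $C\cap s_0$. At $p\ne p_0,p_1$ the equation is $u^{1+m_0}c+v(z^{m_p}+\tau u)=0$. The same substitution gives $UV=z^j$ with $j\le m_p(2+m_0)$, so
\[\gamma_p\le\frac{m_pj}{m_p+j}\le m_p\,\frac{2+m_0}{3+m_0}\qquad(m_p\geq 1),\]
and $\gamma_p=0$ if $m_p=0$. If $p_1\ne p_0$, put $k=m_{p_1}+1$. The equation at $p_1$ is $u^{1+m_0}+v(z^{k-1}c+\tau u)=0$, where $c|_{s_0}$ has order one. So $j=k(1+m_0)$, the line $\ell$ meets the $k$-th curve, and the ruling adds at most $k-1$ vertices at the last end. Hence
\[\gamma_{p_1}\le k(j-1)/(k+j-1).\]

At $p_0$, give $(z,y,x)$ the weights $(1,2,3)$. Put $e=m_0$ if $p_1=p_0$; otherwise put $e=m_0-1$ and $\alpha=0$. The leading part of $F$ is $yt^e(t-\alpha z)$.
\begin{itemize}
\item For $e=0$ it is $x$, so $\gamma_{p_0}=0$.
\item For $e=1$ it is $-y^2-(1+\alpha)xz$. This is an $A_1$ point, and $\gamma_{p_0}=1/2$.
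\item For $e=2$ it is $-xy+(1+\alpha)z(y^2+xz)$. This is an $A_4$ point, with $\ell$ meeting the second curve, and $\gamma_{p_0}=6/5$.
\end{itemize}
Listing the possible values of $m_{p_1}$, we get these bounds for $\sum\gamma_p$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cll}
\toprule
$m_0$&$p_1\ne p_0$&$p_1=p_0$\\
\midrule
1&$\frac12+\frac32$, \ or $\frac65+\frac34$, \ or $\frac{15}8$&$\frac12+\frac32$\\
2&$\frac12+\frac23+\frac45$, \ or $\frac12+\frac{10}7$&$\frac65+\frac45$\\
3&$\frac65+\frac34$&see below\\
\bottomrule
\end{tabular}
\end{center}
All of them are at most $2$.

There remains $e=3$, where $B=5\ell$ and $p_0$ is the only singular point of $T_\tau$ on $\ell$. The leading parts of $F$ and $Q'$ span a pencil of sextics in $\p(1,2,3)$. Its general member is smooth, because the first sextic contains the monomial $xz^3$ and so is smooth at the node of the second. Thus $p_0$ is a simple elliptic singularity of degree one. The strict transform of $\ell$ meets the elliptic curve once, so it is a $(-1)$-curve by adjunction. Hence $\ell^2=0$ on $T_\tau$, which again contradicts \eqref{big}.
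\end{proof}

\subsection{Summary of necessary conditions}

\begin{prop}\label{necessary}
If $C$ initiates a link and spans $\p^4$, then $q\ge2$ and $(g,d)\in\Lq\cup\Lf$.
\end{prop}

\begin{proof}
We have $q\ge2$ by Proposition~\ref{two}. If $d\le6$, Castelnuovo's bound gives $g\le d-4$, and all these types are in the lists. Let $d\ge7$, so that $q\ge3$ by Proposition~\ref{exactly}.

If two quadrics through $C$ meet in an integral surface, then $C$ is a component of a complete intersection of three quadrics. Either $C$ is the whole intersection, of type $(5,8)$, or it is linked to a line, and has type $(3,7)$.

Otherwise $C$ lies on a cubic scroll $S$, and $S\not\subset Y$. The plane of a general conic of $S$ cuts on $Y$ a cubic curve on which $A$ is positive. So it contains at most five points of $C$. If $S$ is smooth, let $a\le5$ and $b\le3$ be the intersection numbers of $C$ with a conic and with a ruling. Then $d=a+b$ and $g=\binom{a-1}2-\binom{a-b}2$, which gives $(5,8)$ or $(3,7)$. If $S$ is a cone, then $d=3k+e$, where $e\in\{0,1\}$ is the multiplicity of $C$ at the vertex, and $2k+e\le5$. So $(k,e)=(2,1)$, and adjunction on $\mathbb F_3$ gives $(3,7)$.
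\end{proof}

\section{Construction of the links and proof of Theorem~\ref{main}}\label{sec2}

\subsection{A criterion}

We no longer assume that $C$ initiates a link. The next result reduces the construction of links to a computation on a K3 surface.

\begin{prop}\label{criterion}
Suppose that $|A|$ contains a pencil whose general member $T$ is smooth, and whose base scheme $B$ is a reduced connected curve that is big on $T$. Let $B=P+N$ be its Zariski decomposition, and assume that $P$ is positive on the components of $B$ that are not in $N$. Let $\bar H$ be the projection of $H|_T$ orthogonal to the components of $N$.
\begin{enumerate}
\item A sequence of antiflips leads from $X$ to a $\Q$-factorial terminal threefold $X'$ on which $A$ is nef and big, with $A^3=P^2$.
\item If $C$ does not initiate a link, there are integers $\beta\ne0$ and $0\le k\le16$ such that
\[\beta^2\Delta=2k,\qquad\text{where }\ \Delta=\frac{(H\cdot P)^2}{P^2}-\bar H^2.\]
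Moreover $\beta\big(\frac{H\cdot P}{P^2}P-\bar H\big)$ is the class of an effective divisor disjoint from $B$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The divisor $A$ is movable. It is big, because it is big on the general member of a pencil in $|A|$. For general members $T_1,T_2$ the pair $(X,\frac12(T_1+T_2))$ is klt. So $X$ is of Fano type, and by \cite{BCHM} a sequence of antiflips makes $A$ nef on a $\Q$-factorial model $X'$. These antiflips are isomorphisms outside $B$.

Let $T'$ be the transform of $T$. The pair $(X',T')$ is crepant birational to $(X,T)$, so it is canonical and plt. Hence $T'$ has Du Val singularities, $X'$ is smooth at the generic point of every curve of $T'$, and $\mu\colon T\to T'$ is the minimal resolution.

For a component $\Gamma$ of $B$, let $E_\Gamma$ be the divisor obtained by blowing it up. Its discrepancy over $X'$ is a number $a_\Gamma\in[0,1]$, which equals the multiplicity of $T'$ along $E_\Gamma$. Restricting a second member of the pencil gives $\mu^*A=\sum a_\Gamma\Gamma$.

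If $a_\Gamma=1$, the antiflips are isomorphisms at the generic point of $\Gamma$. If $\mu$ does not contract $\Gamma$, then $E_\Gamma$ has centre $\mu(\Gamma)$, so $a_\Gamma=1$. Therefore $\mu^*A=P$, and $\mu$ contracts exactly the components of $N$. It follows that $\mu^*H=\bar H$. A component with $a_\Gamma=0$ has $P\cdot\Gamma=0$, so it is disjoint from the support of $P$. As $B$ is connected, all the $a_\Gamma$ are positive.

An exceptional divisor of discrepancy $0$ over $X'$ has discrepancy $0$ for both $(X,T_1)$ and $(X,T_2)$. These two surfaces are smooth and generically transversal along $B$, so such a divisor is one of the $E_\Gamma$. Hence $X'$ is terminal.

(2) The anticanonical morphism of $X'$ now contracts a prime divisor $D\sim\alpha A-\beta H$, with $\beta\ne0$. From $A^2\cdot D=0$ we get $\alpha=\beta(H\cdot P)/P^2$. The effective divisor $\mu^*D\equiv\alpha P-\beta\bar H$ is supported on curves orthogonal to $P$. Such a curve either lies in $N$ or is disjoint from $B$. Since $\mu^*D$ is orthogonal to the components of $N$, it is disjoint from $B$.

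As $T$ is general in the pencil, $\mu^*D$ is then a union of $k\ge0$ general fibres of the contraction of $D$. Each is a reduced tree of $(-2)$-curves, of square $-2$. So $-2k=(\mu^*D)^2=-\beta^2\Delta$. Finally, a K3 surface contains at most $16$ disjoint smooth rational curves \cite{Nik}.
\end{proof}

\subsection{Existence of the curves}\label{examples}

We give five situations to which the criterion applies. Their invariants are collected in Table~\ref{tab}.

\emph{Type $(0,5)$.} Let $C$ be any smooth rational quintic spanning $\p^4$. On the blow-up of $\p^4$ along $C$, the base scheme of the quadrics through $C$ is the strict transform of its unique $3$-secant line $\ell$; this is shown in \cite[\S2.2]{BL}. Suppose that $\ell\subset Y$. Then the base scheme of $|A|$ is the smooth curve $\ell$, so a general member $T$ is smooth. We have $A|_T=\ell+G$, where $|G|$ is base-point-free, $G\cdot\ell=1$ and $G^2=2$. A general pencil in $|A|$ has base curve $\ell+G$, with $G$ smooth.

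\emph{Types $(1,6)$, $(3,7)$ and $(0,6)$.} Let $\Sigma=\{Q_1=Q_2=0\}$ be a smooth quartic del Pezzo surface, with the usual basis $L,E_1,\dots,E_5$ of its Picard group. Write $(k;m_1,\dots,m_5)$ for $kL-\sum m_iE_i$. We choose $B$ and $C\in|3H-B|$ as follows.
\begin{itemize}
\item Type $(1,6)$: $B=\ell+G$, with $\ell=E_1$ and $G\in|H+E_2|$ general, and $C\sim(6;3,3,2,2,2)$.
\item Type $(3,7)$: $B=\ell+G$, with $\ell=E_1$ and $G\in|H|$ general, and $C\sim(6;3,2,2,2,2)$.
\item Type $(0,6)$: $B=\ell_0+E_1+E_2+E_3+E_4+\ell$, with $\ell_0\sim2L-\sum E_i$ and $\ell\sim L-E_1-E_5$, and $C\sim(6;2,3,3,3,1)$.
\end{itemize}
In the first two cases $G$ is an elliptic curve meeting $\ell$ once. In the third, $B$ is a tree of six lines: $\ell_0$ meets $E_1,\dots,E_4$, and $\ell$ meets $E_1$.

Each class of $C$ is non-negative on the sixteen lines and has positive square. So a general $C$ is smooth and irreducible, and $C+B$ is nodal. Let $F$ be a cubic form cutting $C+B$ on $\Sigma$. For general linear forms $\lambda_i$, put
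\[Y=\{F+\lambda_1Q_1+\lambda_2Q_2=0\}.\]
Since $C+B$ is nodal, Bertini's theorem shows that $Y$ is smooth, and so is a general member of the pencil $\langle Q_1,Q_2\rangle$ on $Y$. On $X$ this pencil has base curve $B$.

\begin{lemm}\label{general}
For each of these three types, a general cubic threefold contains a smooth curve with such a pencil.
\end{lemm}

\begin{proof}
On any smooth cubic threefold, the smooth curves of degree $e\le5$ form a family of the expected dimension $2e$ \cite{HRS}. So $G$, or $\ell_0$, follows every one-parameter deformation of $Y$, after a base change. For general $\lambda_i$ the nodes of $B$ are not Eckardt points of $Y$, so finitely many lines pass through each of them. These lines follow every deformation of the pointed cubic, again after a base change. Attaching the lines one at a time, we see that $B$ deforms with $Y$ and keeps its dual graph.

Moreover $H^1(\mathcal I_B(2))=H^1(\Sigma,K_\Sigma+C)=0$. So the pencil of quadrics deforms too, and with it the residual curve $C$. The required smoothness conditions are open.
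\end{proof}

\emph{Type $(5,8)$.} Let $S$ be a smooth cubic scroll, $\ell$ a ruling, and $\Pi$ the plane of a smooth conic of $S$. Then $S\cup\Pi$ is the intersection of two quadrics. Let $Y$ be a general cubic through $\ell$; up to projective equivalence this is a general cubic threefold. Then $Y\cap S=C+\ell$, where $C$ is a smooth trigonal curve of type $(5,8)$. The curve $G=Y\cap\Pi$ is a smooth plane cubic, and the point $\ell\cap\Pi$ is not one of its flexes. The curve $C+\ell+G$ is nodal. So the two quadrics give a pencil in $|A|$ with smooth general member and base curve $\ell+G$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clcccc}
\toprule
$(g,d)$&$P$&$P^2$&$H\cdot P$&$\bar H^2$&$\Delta$\\
\midrule
$(0,5)$&$G+\frac12\ell$&$5/2$&$13/2$&$13/2$&$52/5$\\
$(1,6)$&$G+\frac12\ell$&$1/2$&$11/2$&$13/2$&$54$\\
$(3,7)$&$G+\frac12\ell$&$1/2$&$9/2$&$13/2$&$34$\\
$(5,8)$&$G+\frac12\ell$&$1/2$&$7/2$&$13/2$&$18$\\
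$(0,6)$&$\ell_0+\frac23E_1+\frac13\ell+\frac12(E_2+E_3+E_4)$&$1/6$&$7/2$&$19/2$&$64$\\
\bottomrule
\end{tabular}
\medskip
\caption{The links with antiflips. Intersection numbers are computed on $T$, and $P^2=(-K_{X'})^3$.}\label{tab}
\end{table}

\subsection{Summary of the results}

\begin{proof}[Proof of Theorem~\ref{main}]
Assertion (1) follows from Propositions~\ref{degenerate} and~\ref{necessary}, since a curve in a hyperplane lies on a pencil of quadrics.

For assertion (2), we first quote \cite[Theorem A and \S2.2]{BL}. The threefold $X$ is Fano, or weak-Fano with small anticanonical morphism, if $(g,d)\in\Ll$. The same holds if $(g,d)\in\Lq$ and $C$ spans $\p^4$, unless $C$ is a rational quintic whose $3$-secant line lies in $Y$. All these curves initiate links.

By Lemma~\ref{general}, it remains to show that the curves of \S\ref{examples} initiate links. Suppose that one of them does not. Proposition~\ref{criterion} then gives an integer $\beta\ne0$ such that $\beta^2\Delta$ is an integer not exceeding $32$. By Table~\ref{tab}, this forces $(g,d)=(5,8)$ and $\beta=\pm1$. In that case the class $7P-\bar H=7G+3\ell-H$ restricts trivially to $G$. This says that $\ell\cap\Pi$ is a flex of $G$, a contradiction.

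Finally, $(-K_X)^3=22-4d+2g\le0$ for the types in $\Lf$, so these blow-ups are not weak-Fano.
\end{proof}

\end{document}
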